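\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}
\newtheorem{prop}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{example}[them]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The principle of one big jump for arbitrary heavy tails:\\
Exceptional levels, random sums, and ruin theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
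We prove that every heavy-tailed distribution $F$ on the half-line has a subexponential majorant whose tail equals $\ov F$, except on a set whose logarithmic measure up to a large level $T$ is at most $\log\log(1/\ov F(T))$. Outside this set, the subexponential asymptotics of convolutions and random sums hold. The bound is optimal up to an additive constant. Conversely, the random sum asymptotics hold along a given set of levels only if a subexponential majorant touches $\ov F$ asymptotically along that set. We use these results to extend the Pakes--Veraverbeke--Embrechts theorem, with a converse, to all heavy-tailed claim size distributions with finite mean. In particular, if the claim size tail is heavier than every Weibull tail, then the classical formula for the ruin probability holds along a set of initial capitals of logarithmic density one. Finally, we treat finite time horizons and infinitely divisible laws.
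\end{abstract}

\section{Introduction}

Heavy-tailed distributions are the standard model for large insurance claims, and most exact results about them rest on the principle of one big jump. For i.i.d.\ nonnegative random variables $X_1,X_2,\ldots$ with distribution $F$, the principle reads
\begin{equation}\label{eq:subexp}
\P(X_1+\cdots+X_n>x)\sim n\,\P(X_1>x),\qquad x\to\infty,\quad n\ge2.
\end{equation}
This relation defines the class $\kS$ of subexponential distributions \cite{Chi}. It determines the tails of random sums and of infinitely divisible laws \cite{EGV}. It also leads to the Pakes--Veraverbeke--Embrechts formula \cite{Pakes,Ver,EV}
\begin{equation}\label{eq:pve}
\Psi(u)\sim\frac1a\,\ov{F_I}(u),\qquad u\to\infty,
\end{equation}
where $\Psi$ is the ruin probability, $a$ is the mean profit per claim, and $\ov{F_I}$ is the integrated tail.

In the class $\kK$ of all heavy-tailed distributions these formulas can fail by an unbounded factor, and several classes beyond $\kS$ have been studied. Beck, Blath and Scheutzow \cite{BBS} point to the difficulty of making statements about ruin for $\kK$ as a whole. They introduce the class $\kJ$, in which the second largest summand of a large sum remains tight, and obtain for it a version of \eqref{eq:pve} that gives the order of magnitude of $\Psi$.

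The exact results known for all of $\kK$ concern lower limits. For an independent counting variable $N$, they state that
\begin{equation}\label{eq:liminf}
\liminf_{x\to\infty}\frac{\P(X_1+\cdots+X_N>x)}{\P(X_1>x)}=\E N.
\end{equation}
Rudin \cite{Rudin} proved this when $\E X_1^k=\infty$ and $\E N^k<\infty$ for some integer $k$. Foss and Korshunov \cite{FK} proved it for every $F\in\kK$ and $N=2$. Denisov, Foss and Korshunov extended it to light-tailed $N$ \cite{DFKa} and to certain heavy-tailed $N$ \cite{DFKb}. These theorems provide a sequence of good levels $x$, without saying how sparse it may be.

In this paper we keep both the full class $\kK$ and the exact formulas, and we determine how many levels have to be excluded. The following notion is the basis of our approach.

\begin{defn}[Distributions of class $\kS(E)$]
Let $E\subset[0,\infty)$ be unbounded, and let $F$ be a distribution on $[0,\infty)$ with unbounded support and tail $\ov F$. We call $F$ \emph{subexponential along $E$}, and write $F\in\kS(E)$, if there is $H\in\kS$ such that
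\[
\ov F(x)\le\ov H(x)\quad\text{for all }x,\qquad\text{and}\qquad
\lim_{x\to\infty,\ x\in E}\frac{\ov F(x)}{\ov H(x)}=1.
\]
\end{defn}

For $E=[0,\infty)$ this is the class $\kS$. The first question is which distributions have such a majorant, and for how large a set $E$. Our main result, Theorem~\ref{thm:main}, is that \emph{every} $F\in\kK$ belongs to $\kS(E)$ for an explicit set $E$ satisfying
\begin{equation}\label{eq:intro}
\int_{[1,T]\setminus E}\frac{\mathrm dx}{x}\le\log\log\frac1{\ov F(T)}\qquad\text{for all large }T.
\end{equation}
For instance, if $\ov F$ is bounded below by a Pareto or lognormal tail, the left-hand side is $O(\log\log T)$, while the integral over all of $[1,T]$ is $\log T$. If $\ov F(x)\ge\exp(-x^\beta)$ for large $x$, with $\beta<1$, then $E$ has lower logarithmic density at least $1-\beta$. No regularity of $F$ is needed. Example~\ref{ex:sharp} shows that \eqref{eq:intro} is optimal up to an additive constant, even if one only wants \eqref{eq:subexp} for $n=2$ and up to a bounded factor.

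The second question is whether the existence of a majorant is a stronger requirement than the asymptotics it implies. Theorem~\ref{thm:char} shows that it is not: $F\in\kS(E)$ if and only if the ratio in \eqref{eq:liminf} tends to $\E N$ along $E$ for all geometric $N$. The class $\kJ$ is used in the proofs of both theorems.

In Section~\ref{sec:appl} we prove a Pakes--Veraverbeke--Embrechts theorem for $\kS(E)$ (Theorem~\ref{thm:pve}). It follows that \eqref{eq:pve} holds for all heavy-tailed claims, outside an exceptional set of the optimal size. We also obtain asymptotics that are uniform in the time horizon (Theorem~\ref{thm:finite}), and we compare an infinitely divisible law with its L\'evy measure (Theorem~\ref{thm:id}). Most proofs are given in Section~\ref{sec:proofs}.

\begin{rem}
Subadditive and concave functions adapted to a heavy tail are the main tool in \cite{Rudin,FK,DFKa,DFKb}, where they serve as test functions. We use a subadditive function to build a distribution, by composing it with the tail $e^{-t}(1+t)^{-2}$. This tail is a variant of the light-tailed member of $\kJ$ in \cite[Example~6]{BBS}. Selecting record points and measuring the remaining set logarithmically is a familiar device in the theory of entire functions; compare Barry's form of the $\cos\pi\rho$ theorem \cite{Barry}.
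\end{rem}

\section{Basic properties of the classes $\kS(E)$}

\subsection{Notation and set-up}

Let $\kF$ be the set of distributions on $[0,\infty)$ with unbounded support. For a measure $\alpha$ and real $x$, put $\ov\alpha(x):=\alpha((x,\infty))$. For $F\in\kF$, put $R_F:=-\log\ov F$. Then $F\in\kK$ if and only if $\liminf_{x\to\infty}R_F(x)/x=0$. The class $\kL$ of long-tailed distributions consists of those $F\in\kF$ with $\ov F(x+1)\sim\ov F(x)$.

Let $X_1,X_2,\ldots$ be i.i.d.\ with distribution $F$, and let $S_n:=X_1+\cdots+X_n$. By \cite[Proposition~3]{BBS}, $F\in\kJ$ if and only if
\[
\lim_{K\to\infty}\sup_{x\ge0}\P(X_1\wedge X_2>K\mid S_2>x)=0.
\]
The letter $N$ denotes a random variable with values in $\{0,1,\ldots\}$, independent of the $X_i$, with $0<\E N<\infty$. It is \emph{light-tailed} if $\E e^{\delta N}<\infty$ for some $\delta>0$, and \emph{geometric} if $\P(N=n)=(1-q)q^n$ for some $q\in(0,1)$. The distribution of $S_N$ is $F_N$.

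We write $f\sim_E h$ if $f(x)/h(x)\to1$ as $x\to\infty$ in the unbounded set $E$. For a Borel set $B$, let
\[
\ell_T(B):=\int_{B\cap[1,T]}\frac{\mathrm dx}{x}.
\]
The lower and upper limits of $\ell_T(B)/\log T$ are the lower and upper \emph{logarithmic densities} of $B$.

\subsection{Relation to heavy tails and to other classes}

We begin with the main result.

\begin{them}\label{thm:main}
For every $F\in\kK$ there is $H\in\kS$ with $\ov F\le\ov H$ such that the set $E:=\{x\ge0:\ov F(x)=\ov H(x)\}$ satisfies
\begin{equation}\label{eq:main}
\ell_T(E^c)\le\log^+R_F(T)\qquad\text{for all }T\ge1.
\end{equation}
In particular, $E$ is unbounded, $F\in\kS(E)$, and $\ov{F_N}\sim_E\E[N]\,\ov F$ for every light-tailed $N$.
\end{them}

Call a Borel set $E$ \emph{ample for $F$} if for every $\eps\in(0,1)$ there is a constant $C_\eps$ such that
\[
\ell_T(E)\ge(1-\eps)\log\frac{T}{R_F(T)}-C_\eps\qquad\text{for all large }T.
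\]
The set in Theorem~\ref{thm:main} satisfies this inequality even with $\eps=C_\eps=0$. The next statement is immediate.

\begin{cor}\label{cor:density}
Let $F\in\kK$, and let $\beta_-$ and $\beta_+$ be the lower and upper limits of $\log R_F(x)/\log x$. The set $E$ of Theorem~\ref{thm:main}, like every set that is ample for $F$, satisfies $\ell_T(E)\to\infty$. Its lower logarithmic density is at least $1-\beta_+$, and its upper logarithmic density is at least $1-\beta_-$.
\end{cor}

Thus Theorem~\ref{thm:main} contains \eqref{eq:liminf} for light-tailed $N$. Under Rudin's hypothesis that some moment of $F$ is infinite, we have $\beta_-=0$, and $E$ has upper logarithmic density one.

\begin{example}[Optimality of \eqref{eq:main}]\label{ex:sharp}
Let $\omega:[1,\infty)\to(0,\infty)$ be continuous, nondecreasing and unbounded, with $\omega(2x)\le2\omega(x)$ and $\omega(x)=o(x)$. We construct $F\in\kK$ with $R_F\asymp\omega$ and a set $B$ such that
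\begin{equation}\label{eq:sharp}
\ell_T(B)\ge\log R_F(T)-O(1)\qquad\text{and}\qquad
\lim_{x\to\infty,\ x\in B}\frac{\ov{F^{2*}}(x)}{\ov F(x)}=\infty.
\end{equation}
Here $\asymp$ means that the ratio is eventually bounded away from $0$ and $\infty$.

Fix $k_0\ge2$ with $2^{k_0}>\omega(2)$. For $k\ge k_0$, let $s_k$ be the least solution of $\omega(s)=2^k$, so that $s_{k+1}\ge2s_k$. Put $q_k:=b\exp(k-2^k)$, with $b$ chosen so that $\sum_{k\ge k_0}q_k=1$. Let $F$ be the mixture of the uniform distributions on $[0,s_k]$ with weights $q_k$. For $s_k\le x<s_{k+1}$ we have $q_{k+2}/2\le\ov F(x)\le2q_{k+1}$, and hence $R_F(x)\asymp2^k\asymp\omega(x)$.

Let $B$ be the union of the intervals $[s_k,2(1-k^{-2})s_k]$. For $s_k\le T<s_{k+1}$ we have $\ell_T(B)=k\log2+O(1)$. On the $k$th interval,
\[
\frac{\ov{F^{2*}}(x)}{\ov F(x)}\ge\frac{\ov F(x/2)^2}{2q_{k+1}}\ge\frac{q_k^2}{2k^4q_{k+1}}=\frac{b\,e^{k-1}}{2k^4}.
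\]
This proves \eqref{eq:sharp}. The choice $\omega(x)=x^\beta$ shows that the density $1-\beta$ in Corollary~\ref{cor:density} cannot be improved for any $\beta\in(0,1)$.
\end{example}

For the class $\kJ$ the exceptional set is small whatever the rate of decay. Part (a) below is a local form of the identity $\kJ\cap\kL=\kS$ from \cite{BBS}.

\begin{prop}\label{prop:J}
Let $F\in\kJ\cap\kK$.
\begin{enumerate}
\item[(a)] $F\in\kS(E)$ if and only if $\ov F(x-y)\sim_E\ov F(x)$ for every $y>0$.
\item[(b)] $F\in\kS(E)$ for a set $E$ of natural density one, that is, with $T^{-1}\int_{E\cap[0,T]}\mathrm dx\to1$.
\end{enumerate}
\end{prop}

Some applications require Kl\"uppelberg's class $\kS^*\subset\kS$ \cite{Klu}. It consists of all $H\in\kF$ with finite mean $m$ such that $\int_0^x\ov H(x-y)\ov H(y)\dd y\sim2m\ov H(x)$, and it is closed under tail-equivalence. A majorant can be found in this smaller class with no loss in the densities of Corollary~\ref{cor:density}.

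\begin{them}\label{thm:star}
For every $F\in\kK$ with finite mean there is $H\in\kS^*$ with $\ov F\le\ov H$ such that $E:=\{x\ge0:\ov F(x)=\ov H(x)\}$ is ample for $F$.
\end{them}

\subsection{Equivalent characterizations of the class $\kS(E)$}

The definition of $\kS(E)$ involves an auxiliary distribution and its behaviour at all levels. It can be expressed through $F$ and the levels in $E$ alone.

\begin{them}\label{thm:char}
For $F\in\kF$ and an unbounded set $E\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F\in\kS(E)$;
\item[(b)] $\ov{F_N}\sim_E\E[N]\,\ov F$ for every light-tailed $N$;
\item[(c)] $\ov{F_N}\sim_E\E[N]\,\ov F$ for geometric $N$ with arbitrarily large means.
\end{enumerate}
\end{them}

\subsection{Closure properties and random sums}

\begin{prop}\label{prop:random}
\begin{enumerate}
\item[(a)] If $F\in\kS(E)$ and $N$ is light-tailed, then $F_N\in\kS(E)$.
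\item[(b)] If $F\in\kF$, $N$ is light-tailed, $\P(N=1)>0$ and $F_N\in\kS(E)$, then $F\in\kS(E)$.
\item[(c)] Let $F$ and $E$ be as in Theorem~\ref{thm:star}. If $\P(cN>x)=o(\ov F(x))$ for some $c>\E X_1$, then $\ov{F_N}\sim_E\E[N]\,\ov F$.
\end{enumerate}
\end{prop}

The hypothesis in (c) is that of \cite[Theorem~1]{DFKb}, where the conclusion is \eqref{eq:liminf}.

\begin{rem}
The relation $\ov{F_1*F_2}\sim\ov{F_1}+\ov{F_2}$ can fail even for $F_1,F_2\in\kS$ \cite{Leslie}. For all $F_1\in\kK$ and $F_2\in\kF$, however, it holds along the set $E$ that Theorem~\ref{thm:main} assigns to $F:=(F_1+F_2)/2$. To see this, write, as in \cite[Section~10]{FK},
\[
\ov{F_1^{2*}}+\ov{F_2^{2*}}+2\,\ov{F_1*F_2}=4\,\ov{F^{2*}}\sim_E4(\ov{F_1}+\ov{F_2}).
\]
A sum is at least the maximum of its terms, so the three terms on the left are asymptotically at least $2\ov{F_1}$, $2\ov{F_2}$ and $2(\ov{F_1}+\ov{F_2})$. These lower bounds add up to the right-hand side.
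\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Ruin theory and maximum of a random walk}

We work in the Sparre Andersen model. The claims $X_k$ are i.i.d.\ with distribution $F_X\in\kF$. The waiting times $W_k$ are i.i.d., strictly positive and independent of the claims. Both have finite means. For a premium rate $c>0$, put
\[
\xi_k:=X_k-cW_k,\qquad\zeta_n:=\xi_1+\cdots+\xi_n,\qquad M:=\sup_{n\ge0}\zeta_n.
\]
We assume the net profit condition $a:=-\E\xi_1>0$. If $F_M$ is the distribution of $M$, the ruin probability with initial capital $u$ is $\Psi(u)=\ov{F_M}(u)$.

Let $p:=\P(M>0)\in(0,1)$, and let $G$ be the distribution of the first strict ascending ladder height, given that it exists. By \cite[Chapter~XII]{Feller},
\begin{equation}\label{eq:geom}
F_M=(1-p)\sum_{n\ge0}p^nG^{n*}.
\end{equation}
As in \cite{BBS}, define $F_I$ by $\ov{F_I}(x):=\min\{1,\int_x^\infty\P(\xi_1>y)\dd y\}$ for $x\ge0$. The classical theorem \cite{Pakes,Ver,EV,Kor97} states that $F_I\in\kS$, $G\in\kS$, $F_M\in\kS$ and \eqref{eq:pve} are equivalent. It has the following extension to arbitrary sets of levels.

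\begin{them}\label{thm:pve}
For every unbounded set $E\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(1)] $F_I\in\kS(E)$;
\item[(2)] $G\in\kS(E)$;
\item[(3)] $F_M\in\kS(E)$;
\item[(4)] for every premium rate satisfying the net profit condition, the corresponding $\Psi$, $a$ and $F_I$ satisfy $\Psi\sim_E\ov{F_I}/a$.
\end{enumerate}
These properties depend only on $E$ and $F_X$. If they hold, then the conditional probability, given ruin, that the claim causing ruin exceeds $u$ tends to one as $u\to\infty$ in $E$.
\end{them}

If $F_X\in\kK$, then $F_I\in\kK$, so Theorem~\ref{thm:main} applies to $F_I$.

\begin{cor}\label{cor:ruin}
For every heavy-tailed claim size distribution with finite mean, and under the net profit condition, there is a set $E$ of infinite logarithmic measure such that
\[
\Psi\sim_E\frac1a\,\ov{F_I}\qquad\text{and}\qquad
\ell_T(E^c)\le\log^+\log\frac1{\ov{F_I}(T)}\quad\text{for all }T\ge1.
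\]
\end{cor}

This bound is optimal up to an additive constant already in the Cram\'er--Lundberg model. In the notation of Example~\ref{ex:sharp}, let $\P(X_1=s_k)$ be proportional to $q_k/s_k$. Then $G$, whose density is $\ov{F_X}/\E X_1$, is the distribution $F$ of that example. For large $x$,
\[
\P(cW_1\le1)\,\E[X_1]\,\ov F(x+1)\le\ov{F_I}(x)\le\E[X_1]\,\ov F(x).
\]
So $R_{F_I}\asymp\omega$, and \eqref{eq:geom} and \eqref{eq:sharp} give $\Psi/\ov{F_I}\to\infty$ along $B$.

For $F_I\in\kJ\cap\kK$, Proposition~\ref{prop:J} and Theorem~\ref{thm:pve} give \eqref{eq:pve} along a set of natural density one. This complements \cite[Theorem~19]{BBS}, whose conclusion is $\Psi\asymp\ov{F_I}$.

Now let $\Psi_n(u):=\P(\max_{k\le n}\zeta_k>u)$ be the probability of ruin within the first $n$ claims. If the distribution of $\xi_1^+$ is in $\kS^*$, then
\begin{equation}\label{eq:kor}
\Psi_n(u)\sim\frac1a\int_u^{u+na}\P(\xi_1>y)\dd y\qquad\text{uniformly in }n\ge1
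\end{equation}
as $u\to\infty$. This is due to Korshunov \cite{Kor02}; we use it as stated in \cite[Theorem~3]{DFKc}. It also extends to $\kK$.

\begin{them}\label{thm:finite}
Let $F_X\in\kK$. There is a set $E'$, ample for the distribution of $\xi_1^+$, such that \eqref{eq:kor} holds as $u\to\infty$ in $E'$.
\end{them}

\subsection{Infinitely divisible laws}

Let $\mu$ be the distribution on $[0,\infty)$ with Laplace transform $\exp\{\int_0^\infty(e^{-st}-1)\,\nu(\mathrm dt)\}$, where the L\'evy measure $\nu$ has unbounded support. Let $\nu_1$ be the normalized restriction of $\nu$ to $(1,\infty)$. Embrechts, Goldie and Veraverbeke \cite{EGV} showed that $\mu\in\kS$, $\nu_1\in\kS$ and $\ov\mu\sim\ov\nu$ are equivalent.

\begin{them}\label{thm:id}
\begin{enumerate}
\item[(a)] If $\nu_1\in\kS(E)$, then $\mu\in\kS(E)$ and $\ov\mu\sim_E\ov\nu$.
\item[(b)] If $\nu$ is finite and $\mu\in\kS(E)$, then $\nu_1\in\kS(E)$.
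\item[(c)] If $\mu\in\kK$, then $\ov\mu\sim_E\ov\nu$ for an unbounded set $E$ with $\ell_T(E^c)\le\log^+R_{\nu_1}(T)$ for all $T\ge1$.
\end{enumerate}
\end{them}

\section{Proofs}\label{sec:proofs}

We use three standard facts; see \cite{FKZ}.
\begin{enumerate}
\item[(S1)] $\kS\subset\kL$. If $H\in\kS$, $H_1\in\kF$ and $\ov{H_1}\sim b\ov H$ with $0<b<\infty$, then $H_1\in\kS$.
\item[(S2)] If $H\in\kS$ and $N$ is light-tailed, then $\ov{H_N}\sim\E[N]\,\ov H$.
\item[(S3)] If $H\in\kL$ and $P$ is a light-tailed distribution on $[0,\infty)$, then $\ov{P*H}\sim\ov H$.
\end{enumerate}
For finite measures on $[0,\infty)$, write $\alpha\preceq\beta$ if $\ov\alpha(x)\le\ov\beta(x)$ for all real $x$. Let $\alpha^{>K}$ be the restriction of $\alpha$ to $(K,\infty)$. The order $\preceq$ is preserved by this restriction and by convolution. It implies $\int\psi\dd\alpha\le\int\psi\dd\beta$ for nondecreasing $\psi\ge0$. Put
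\[
\eta_\alpha(K):=\inf\{\eta\ge0:\alpha^{>K}*\alpha^{>K}\preceq\eta\,\alpha\}.
\]
Propositions 3 and 5(a),(b) of \cite{BBS} give the following.
\begin{enumerate}
\item[(J)] $F\in\kJ$ if and only if $\eta_F(K)\to0$ as $K\to\infty$. In that case $\ov{F^{2*}}/\ov F$ is bounded. Moreover, $\kJ\cap\kL=\kS$.
\end{enumerate}
We first prove three short lemmas.

\begin{lem}\label{lem:norm}
Let $F\in\kF$, $H\in\kS$ and $0<b<\infty$, and suppose that $\limsup_{x\to\infty}\ov F(x)/\ov H(x)\le b$. Then there is $H_1\in\kS$ with $\ov F\le\ov{H_1}\sim b\ov H$. If also $\ov F\sim_Eb\ov H$, then $F\in\kS(E)$.
\end{lem}

\begin{proof}
Take $\ov{H_1}:=\max\{\ov F,\min\{1,b\ov H\}\}$ and use (S1).
\end{proof}

\begin{lem}\label{lem:basic}
Let $F\in\kF$.
\begin{enumerate}
\item[(a)] $\liminf_{x\to\infty}\ov{F_N}(x)/\ov F(x)\ge\E N$.
\item[(b)] If $F\in\kS(E)$ and $N$ is light-tailed, then $\ov{F_N}\sim_E\E[N]\,\ov F$.
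\item[(c)] If $\ov{F_N}\sim_E\E[N]\,\ov F$, $n\ge1$ and $\P(N=n)>0$, then $\ov{F^{n*}}\sim_En\ov F$.
\item[(d)] If $\ov{F^{2*}}\sim_E2\ov F$, then $\ov F(x-y)\sim_E\ov F(x)$ for every $y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\ov{F^{n*}}\ge1-(1-\ov F)^n$ and Fatou's lemma. Part (b) follows from (a), $\ov{F_N}\le\ov{H_N}$ and (S2). For (c), apply Fatou's lemma to the terms of $\ov{F_N}$ with index different from $n$. Part (d) follows from the inequality
\[
\ov{F^{2*}}(x)\ge2\ov F(x)-\ov F(x)^2+\bigl(\ov F(x-y)-\ov F(x)\bigr)\bigl(\ov F(y)-\ov F(x)\bigr),\qquad x>y.\qedhere
\]
\end{proof}

From now on, $Z,Z_1,Z_2$ are i.i.d., independent of the $X_i$, with tail
\[
\P(Z>t)=g(t):=e^{-t}(1+t)^{-2},\qquad t\ge0.
\]
Note that $g\le-g'\le3g$.

\begin{lem}\label{lem:g}
For all $K\ge0$ and real $t$,
\[
\P(Z_1\wedge Z_2>K,\ Z_1+Z_2\ge t)\le\frac{28}{1+K}\,g(t^+).
\]
\end{lem}

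\begin{proof}
The event is the same for all $t\le2K$, so assume $t\ge2K$. Either both variables exceed $t/2$, or one lies in $(K,t/2]$. For $0\le s\le t/2$ we have $g(s)g(t-s)\le4(1+s)^{-2}g(t)$. Hence the probability is at most
\[
g(t/2)^2+6\int_K^{t/2}g(s)g(t-s)\dd s\le\Bigl(\frac4{(1+K)^2}+\frac{24}{1+K}\Bigr)g(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Construction.} Define $r$ by $g(r(x))=\ov F(x)$. It is nondecreasing, right-continuous and unbounded, and $r\le R_F$. Fix $x_0\ge1$ with $r(x_0)\ge1$. Put
\begin{equation}\label{eq:rho}
\lambda(x):=\inf_{x_0\le y\le x}\frac{r(y)}y,\qquad\rho(x):=x\lambda(x),\qquad x\ge x_0,
\end{equation}
and $\rho:=r$ on $[0,x_0)$. Then $\rho\le r$ and $\rho(x_0)=r(x_0)$. The function $\lambda$ is positive and nonincreasing, and $\lambda(x)\to0$ because $F\in\kK$. For $x_0\le x\le x'$, splitting the infimum at $x$ gives
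\[
\rho(x)\le\min\{x'\lambda(x),r(x)\}\le\rho(x')\le x'\lambda(x).
\]
So $\rho$ is nondecreasing and unbounded, and it is Lipschitz on $[x_0,\infty)$. It is also subadditive there, since $\lambda$ is nonincreasing. Define $H\in\kF$ by
\[
\ov H(x):=g(\rho(x))\ge\ov F(x).
\]

\emph{Subexponentiality.} We have $0\le\rho(x+1)-\rho(x)\le\lambda(x)\to0$, so $H\in\kL$. The variables $Y_i:=\min\{x\ge0:\rho(x)\ge Z_i\}$, $i=1,2$, are independent with distribution $H$. By continuity, $\rho(Y_i)=Z_i$ whenever $Y_i>x_0$. If $Y_1\wedge Y_2>K\ge x_0$ and $Y_1+Y_2>x$, then $Z_1\wedge Z_2>\rho(K)$ and
\[
Z_1+Z_2=\rho(Y_1)+\rho(Y_2)\ge\rho(Y_1+Y_2)\ge\rho(x).
\]
Lemma~\ref{lem:g} yields $\eta_H(K)\le28/(1+\rho(K))\to0$. By (J), $H\in\kJ\cap\kL=\kS$.

\emph{The exceptional set.} If $x\notin E$, then $x>x_0$ and $\lambda(x)<r(x)/x$. By right-continuity of $r$, the function $\lambda$ is constant on a right neighbourhood of $x$. Hence $(\log\rho)'(x)=1/x$ for almost every $x\notin E$. Since $\log\rho$ is nondecreasing, for $T\ge x_0$ we obtain
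\[
\ell_T(E^c)\le\log\rho(T)-\log\rho(x_0)\le\log R_F(T).
\]
For $T<x_0$ the left-hand side is zero. This proves \eqref{eq:main}. Since $T/R_F(T)$ is unbounded as $T\to\infty$, so is $\ell_T(E)$. The last assertion is Lemma~\ref{lem:basic}(b).\qed

\subsection{Proof of Proposition \ref{prop:J}}

By (J), there is $C\ge1$ with $\ov F(x-y)\ov F(y)\le C\ov F(x)$ for all $x,y\ge0$. So $R_F+\log C$ is subadditive and nondecreasing. Fekete's lemma and $F\in\kK$ give $R_F(x)=o(x)$, a fact already proved in \cite[Theorem~1.1]{XSWC}. Consequently, for each $\eps>0$,
\begin{equation}\label{eq:potter}
\ov F(x-y)\le C_\eps e^{\eps y}\,\ov F(x),\qquad x,y\ge0.
\end{equation}

(a) Necessity follows from Lemma~\ref{lem:basic}(b),(d). For sufficiency, \eqref{eq:potter} and dominated convergence give $\P(X_1+nZ>x)\sim_E\ov F(x)$ for each $n\ge1$. Choose $0<t_1<t_2<\cdots\to\infty$ such that
\[
\P(X_1+nZ>x)\le(1+1/n)\ov F(x)\qquad\text{for }x\in E,\ x\ge t_n.
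\]
Put $s:=1$ on $[0,t_1)$ and $s:=n$ on $[t_n,t_{n+1})$. Let $H$ be the distribution of $Y_i:=X_i+s(X_i)Z_i$. Since $s$ is nondecreasing,
\[
\ov F(x)\le\ov H(x)\le\P(X_1+s(x)Z>x).
\]
Hence $\ov H\sim_E\ov F$, and it remains to prove $H\in\kS$.

We have $\ov H(x)=\E\psi_x(X_1)$, where $\psi_x(z):=g((x-z)^+/s(z))$ is nondecreasing in $z$. For fixed $K$, the bound $-g'\le3g$ gives
\[
\ov H(x+1)\ge e^{-3/s(K)}\bigl(\ov H(x)-\psi_x(K)\bigr).
\]
Here $\psi_x(K)$ decays exponentially in $x$, while $\ov H(x)\ge\ov F(x)=e^{-o(x)}$. Letting $x\to\infty$ and then $K\to\infty$ shows that $H\in\kL$.

On $\{X_1\le K\}$ we have $Y_1\le K+s(K)Z_1$. So (S3) gives
\[
\P(X_1\le K,\ Y_1+Y_2>x)\le(1+o(1))\ov H(x).
\]
Also, $Y_1+Y_2\le S_2+s(S_2)(Z_1+Z_2)$. By Lemma~\ref{lem:g} and the definition of $\eta_F$,
\[
\P(X_1\wedge X_2>K,\ Y_1+Y_2>x)\le28\,\E[\psi_x(S_2);\,X_1\wedge X_2>K]\le28\,\eta_F(K)\,\ov H(x).
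\]
Thus $\limsup_{x\to\infty}\ov{H^{2*}}(x)/\ov H(x)\le2+28\eta_F(K)$ for every $K$. By (J) and Lemma~\ref{lem:basic}(a), $H\in\kS$.

(b) We have $\int_0^T(R_F(x)-R_F(x-n))\dd x\le nR_F(T)=o(T)$. Hence the increasing sets
\[
B_n:=\{x\ge0:R_F(x)-R_F(x-n)>1/n\}
\]
have natural density zero. Choose $t_n\uparrow\infty$ such that $B_n\cap[0,T]$ has measure at most $T/n$ for $T\ge t_n$. The complement $E$ of $\bigcup_n(B_n\cap[t_n,t_{n+1}))$ has density one and satisfies the condition in (a).\qed

\subsection{Proof of Theorem \ref{thm:star}}\label{ssn:star}

Since the mean is finite, we can fix $x_0\ge2$ with $x\ov F(x)\le g(2)$ for all $x\ge x_0$. This time define $r$ on $[x_0,\infty)$ by $g(r(x))=x\ov F(x)$. It is right-continuous, tends to infinity and satisfies $2\le r\le R_F$, but it need not be monotone. Define $\lambda$ and $\rho$ by \eqref{eq:rho}. Then $2\le\rho\le r$ and $\lambda\downarrow0$. Moreover $\rho\to\infty$, because $\rho(x')\ge\min\{x'\lambda(x),\inf_{y\ge x}r(y)\}$ for $x'\ge x$. Put $\ov H:=\ov F$ on $[0,x_0)$ and
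\[
\ov H(x):=\frac{g(\rho(x))}x=\sup_{x_0\le y\le x}\frac{g(x\,r(y)/y)}x\ge\ov F(x),\qquad x\ge x_0.
\]
Let $x_0\le x\le x'$. In the supremum for $\ov H(x')$, the terms with $y\le x$ are at most $\ov H(x)$, and those with $y>x$ are at most $\ov F(y)\le\ov H(x)$. So $\ov H$ is nonincreasing.

Since $-g'\ge g$, this monotonicity implies $\rho(x')\ge\rho(x)-\log(x'/x)$. Also $\rho(x')\le x'\lambda(x)$. Thus $\rho$ is Lipschitz, and almost everywhere
\[
-1/x\le\rho'(x)\le\lambda(x),\qquad\text{with }\rho'(x)=\lambda(x)\text{ for }x\notin E.
\]
The last statement follows from right-continuity of $r$, as before. In particular $H\in\kL$, and
\begin{equation}\label{eq:loglambda}
\Bigl(\log\frac1\lambda\Bigr)'(x)=\frac1x-\frac{\rho'(x)}{\rho(x)}\le\Bigl(1+\frac1{\rho(x)}\Bigr)\frac{1_E(x)}x\quad\text{a.e.}
\end{equation}
Integrating, and using $1/\lambda(T)\ge T/R_F(T)$ and $\rho\to\infty$, we see that $E$ is ample for $F$.

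Next, let $\Phi(t):=\int_t^\infty g(s)s^{-1}\dd s\le g(t)/t$. Almost everywhere, $(\Phi\circ\rho)'=-g(\rho)\rho'/\rho$ equals $-\ov H$ outside $E$ and is at most $\ov H=\ov F$ on $E$. Therefore $\ov H+(\Phi\circ\rho)'\le2\ov F$, and
\begin{equation}\label{eq:integral}
\int_x^v\ov H(y)\dd y\le\frac{\ov H(x)}{\lambda(x)}+2\int_x^v\ov F(y)\dd y,\qquad x_0\le x\le v.
\end{equation}
In particular, $H$ has finite mean.

Finally, $\ov H(y)\le g(\lambda(x)y)/y$ for $x_0\le y\le x$, with equality at $y=x$. It follows that
\begin{equation}\label{eq:left}
\ov H(x-y)\le(1-y/x)^{-3}e^{\lambda(x)y}\,\ov H(x),\qquad0\le y\le x-x_0.
\end{equation}
Let $A>0$, $K\ge x_0$ and $x\ge2K$. Splitting the integral at $y=A/\lambda(x)$ gives
\[
\int_K^{x/2}\frac{\ov H(x-y)}{\ov H(x)}\,\ov H(y)\dd y\le8e^A\int_K^\infty\ov H(y)\dd y+8\int_A^\infty t^{-3}\dd t.
\]
The right-hand side is small if first $A$ and then $K$ is chosen large. The same integral over $[0,K]$ tends to $\int_0^K\ov H(y)\dd y$ as $x\to\infty$, since $H\in\kL$. Hence $H\in\kS^*$.\qed

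\medskip
We record a modification for later use. Replace $\ov H$ by $\ov F$ on $[0,K)$ and by $\min\{\ov F(K),\ov H\}$ on $[K,\infty)$. The resulting distribution $H^{(K)}$ dominates $F$ and eventually has tail $\ov H$, so it lies in $\kS^*$. Its mean tends to that of $F$ as $K\to\infty$.

\subsection{Proof of Theorem \ref{thm:char}}

The implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:basic}(b), and (b)$\Rightarrow$(c) is clear. Assume (c). By Lemma~\ref{lem:basic}(c), $\ov{F^{n*}}\sim_En\ov F$ for all $n\ge1$. Also, for values of $q$ arbitrarily close to one, $\ov{F^{n*}}(x)\le C_qq^{-n}\ov F(x)$ for all $n$ and all $x\in E$. Dominated convergence gives (b).

Now assume (b). We construct a distribution in $\kJ\cap\kK$ from random sums and then apply Proposition~\ref{prop:J}(a).

\emph{Step 1: $F$ is heavy-tailed.} By the law of large numbers, there is an integer $A$ with $\P(S_{A\lceil x\rceil}>x)\to1$. For geometric $N$ with parameter $q$, this gives $\ov{F_N}(x)\ge q^{A\lceil x\rceil}/2$ for large $x$. By (b), $\liminf_{x\to\infty}R_F(x)/x\le A\log(1/q)$ for all $q<1$, so $F\in\kK$.

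\emph{Step 2: A family of random sums.} Let $L,L_1,L_2,\ldots$ be independent copies of $\lceil Z\rceil$, so that $\P(L>n)=g(n)$ for integers $n\ge0$. For $j\ge1$, let $Q_j$ be the distribution of $S_{4^jL}$. Then $Q_i\preceq Q_j$ for $i\le j$. With $C_0:=28e^6$, we claim that
\begin{equation}\label{eq:Q}
Q_j*Q_j\preceq C_0Q_j,\qquad\text{and}\qquad Q_i^{m*}\preceq Q_j\quad\text{if }m=4^{j-i-2}\ge1.
\end{equation}
Since $\ov{F^{n*}}(x)$ is nondecreasing in $n$, it suffices to compare the numbers of summands. Lemma~\ref{lem:g} gives $\P(L_1+L_2>n)\le28g((n-2)^+)\le C_0g(n)$, which proves the first relation. Further, $\E e^{L/2}\le2e^{1/2}\le e^2$, so for integers $m,n\ge1$,
\[
\P(L_1+\cdots+L_m>16mn)\le e^{2m-8mn}\le e^{-3n}\le g(n).
\]
Thus $L_1+\cdots+L_m$ is stochastically dominated by $16mL$, which proves the second relation.

\emph{Step 3: Construction.} By (b), $\ov{Q_j}\sim_E4^j\E[L]\ov F$ and $\ov{Q_j^{2*}}\sim_E2\ov{Q_j}$. By Lemma~\ref{lem:basic}(d), $\ov{Q_j}(x-y)\sim_E4^j\E[L]\ov F(x)$ for every $y\ge0$. Choose $T_j\in E$ such that
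\[
\ov{Q_j}(x-j)\le2\cdot4^j\,\E[L]\,\ov F(x)\qquad\text{for }x\in E,\ x\ge T_j,
\]
and define the finite measures
\[
V_j:=8^{-j}Q_j^{>T_j},\qquad V:=\sum_{j\ge1}V_j.
\]
For $0\le y\le j$ we have $\ov{V_j}(x-y)\le2^{1-j}\E[L]\ov F(x)$ for all $x\in E$. When $x<T_j$, this follows from the bound at $T_j$ and $\ov F(T_j)\le\ov F(x)$. Dominated convergence, Fatou's lemma and Lemma~\ref{lem:basic}(a) now give
\begin{equation}\label{eq:V}
\ov V(x-y)\sim_E\E[L]\,\ov F(x)\quad(y\ge0),\qquad\liminf_{x\to\infty}\frac{\ov V(x)}{\ov F(x)}\ge\E L.
\end{equation}

\emph{Step 4: $\eta_V(K)\to0$.} The measure $Q_j*V_j$ is concentrated on $(T_j,\infty)$, so \eqref{eq:Q} implies
\begin{equation}\label{eq:QV}
Q_j*V_j\preceq C_0V_j.
\end{equation}
Let $P$ be a distribution on $[0,\infty)$, let $m\ge2$, and let $K$ be so large that $P([0,K])^m\ge1/2$. Considering the events that exactly one, or exactly two, of $m$ summands exceed $K$, we find
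\begin{equation}\label{eq:amp}
P^{>K}\preceq\frac2m\,P^{m*},\qquad P^{>K}*P^{>K}\preceq\frac8{m^2}\,P^{m*}.
\end{equation}
Fix $k\ge3$ and $l\ge2k+3$, and let $K$ be large. We have $V^{>K}*V^{>K}\preceq2\sum_{i\le j}V_i^{>K}*V_j^{>K}$, and we cover the pairs $i\le j$ by three groups.
\begin{itemize}
\item If $i>k$, then $V_i\preceq8^{-i}Q_j$. By \eqref{eq:QV}, these pairs contribute at most $C_08^{-k}V$.
\item If $i\le k$ and $j>2k$, take $m=4^{k-2}$. By \eqref{eq:amp} and \eqref{eq:Q}, $V_i^{>K}\preceq8^{-i}Q_k^{>K}\preceq8^{-i}(2/m)Q_j$. By \eqref{eq:QV}, these pairs contribute at most $C_04^{2-k}V$.
\item The pairs with $j\le2k$ contribute at most $Q_{2k}^{>K}*Q_{2k}^{>K}$. With $m=4^{l-2k-2}$, this measure is at most $8m^{-2}Q_l$, by \eqref{eq:amp} and \eqref{eq:Q}. For $K\ge T_l$ it is concentrated on $(T_l,\infty)$, so it is at most $8m^{-2}8^lV_l\preceq8\cdot16^{2k+2}\,2^{-l}V$.
\end{itemize}
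All these bounds are in the order $\preceq$. Letting $K$, then $l$, and then $k$ tend to infinity proves $\eta_V(K)\to0$.

Let $v$ be the total mass of $V$. By Steps 1 and 4 and by \eqref{eq:V}, the distribution $V/v$ lies in $\kJ\cap\kK$ and satisfies the condition of Proposition~\ref{prop:J}(a). So there is $H\in\kS$ with $\ov V\le v\ov H$ and $\ov V\sim_Ev\ov H$. By \eqref{eq:V}, Lemma~\ref{lem:norm} applies with $b=v/\E L$, and $F\in\kS(E)$.\qed

\subsection{Proofs of Proposition \ref{prop:random} and Theorem \ref{thm:id}}

\begin{proof}[Proof of Proposition \ref{prop:random}]
(a) Let $H$ be the majorant of $F$. Then $H_N\in\kS$ by (S1) and (S2), and $\ov{F_N}\le\ov{H_N}$. Lemma~\ref{lem:basic}(b) gives $\ov{F_N}\sim_E\ov{H_N}$.

(b) Let $H$ be the majorant of $F_N$, and put $m:=\E N$ and $p_1:=\P(N=1)$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:norm}, there is $H_1\in\kS$ with $\ov F\le\ov{H_1}\sim\ov H/m$. Applying (S2) to $H_1$ and $N1_{\{N\ge2\}}$, we get
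\[
\ov{F_N}-p_1\ov F=\sum_{n\ge2}\P(N=n)\,\ov{F^{n*}}\le\Bigl(1-\frac{p_1}m+o(1)\Bigr)\ov H.
\]
Since $\ov{F_N}\sim_E\ov H$, it follows that $\ov F\sim_E\ov{H_1}$.

(c) We use \cite[Theorem~1(ii)]{DFKc}: if $P\in\kS^*$ and $\P(cN>x)=o(\ov P(x))$ for some $c$ larger than the mean of $P$, then $\ov{P_N}\sim\E[N]\ov P$. Apply this to $P=H^{(K)}$ from Section~\ref{ssn:star}, with $K$ so large that its mean is less than $c$. This gives the upper bound along $E$. The lower bound is Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
Write $\mu=\mu_0*\mu_1$, where $\mu_1=(\nu_1)_N$ and $N$ is Poisson with mean $\ov\nu(1)$. The L\'evy measure of $\mu_0$ is carried by $(0,1]$, so $\mu_0$ is light-tailed.

(a) By Proposition~\ref{prop:random}(a) and Lemma~\ref{lem:basic}(b), $\mu_1\in\kS(E)$ and $\ov{\mu_1}\sim_E\ov\nu$. If $H$ is the majorant of $\mu_1$, then $\ov{\mu_1}\le\ov\mu\le\ov{\mu_0*H}\sim\ov H$ by (S3). Now use Lemma~\ref{lem:norm}.

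(b) Here $\mu$ is a Poisson random sum of the normalized measure $\nu$. Apply Proposition~\ref{prop:random}(b) and Lemma~\ref{lem:norm}.

(c) If $\nu_1$ were light-tailed, so would be $\mu_1$ and $\mu$. Hence $\nu_1\in\kK$, and Theorem~\ref{thm:main} and (a) apply.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pve}}

For $c\ge0$, put $I_c(x):=\E(X_1-cW_1-x)^+$. Write $I=I_c$ for the given rate, so that $I=\ov{F_I}$ eventually. For $x,c'\ge0$ and $t>0$ we have
\begin{equation}\label{eq:rates}
|I_{c'}(x)-I(x)|\le|c'-c|\,\E[W_1]\,\ov{F_X}(x),\qquad
\ov{F_X}(x)\,\P(cW_1\le t)\le\P(\xi_1>x-t).
\end{equation}
Let $U$ be the renewal measure of the absolute values of the weak descending ladder heights. Their mean is $1/\kappa$, where $\kappa:=(1-p)/a$. The duality lemma \cite[Chapter~XII]{Feller} gives
\[
p\,\ov G(x)=\E\bigl[U([0,\xi_1-x));\ \xi_1>x\bigr].
\]
By Wald's identity and the elementary renewal theorem, $\kappa t\le U([0,t))\le(\kappa+\eps)t+C_\eps$ for all $t,\eps>0$. Hence
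\begin{equation}\label{eq:GI}
\kappa I(x)\le p\,\ov G(x)\le(\kappa+\eps)I(x)+C_\eps\P(\xi_1>x),\qquad x\ge0.
\end{equation}

\emph{Equivalence of (1), (2) and (3).} Assume (1) or (2), with majorant $H$. In either case $I=O(\ov H)$, by \eqref{eq:GI}. Since $t\,\P(\xi_1>x)\le I(x-t)$ for all $t>0$ and $H\in\kL$, we get $\P(\xi_1>x)=o(\ov H(x))$. Thus \eqref{eq:GI} and \eqref{eq:rates} yield
\begin{equation}\label{eq:oH}
p\,\ov G=\kappa I+o(\ov H),\qquad I_{c'}=I+o(\ov H)\quad\text{for every }c'\ge0.
\end{equation}
By Lemma~\ref{lem:norm}, (1) and (2) are equivalent. The equivalence of (2) and (3) follows from \eqref{eq:geom} and Proposition~\ref{prop:random}(a),(b).

The second relation in \eqref{eq:oH} also follows, by the same argument, from $I_0=O(\ov H)$. So (1) holds if and only if the distribution with tail $\min\{1,I_0\}$ is in $\kS(E)$. This condition involves only $F_X$ and $E$.

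\emph{(1) implies (4).} By \eqref{eq:geom}, Lemma~\ref{lem:basic}(b) and \eqref{eq:oH},
\[
\Psi\sim_E\frac p{1-p}\,\ov G\sim_E\frac Ia.
\]
Since (1) does not depend on the premium rate, (4) follows.

For the last assertion of the theorem, consider the event that the first $n-1$ ascending ladder heights sum to at most $u$ and the $n$th exceeds $u$. On this event, ruin is caused by a claim larger than $u$. These events are disjoint, and their total probability is
\[
\ov G(u)\sum_{n\ge1}p^nG^{(n-1)*}([0,u])\sim\frac p{1-p}\,\ov G(u)\sim_E\Psi(u).
\]

\emph{(4) implies (1).} Let $F$ have tail $I/I(0)$ on $[0,\infty)$. Take a rate $c'\le c$ satisfying the net profit condition, and mark the associated quantities by a prime. Since $I_{c'}\ge I$, \eqref{eq:GI} gives $\ov{G'}\ge\theta\ov F$ with $\theta:=\kappa'I(0)/p'$. Evaluating at zero shows $\theta\le1$, so $G'\succeq(1-\theta)\delta_0+\theta F$. Independent thinning of a geometric variable gives a geometric variable. Therefore
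\begin{equation}\label{eq:thin}
\Psi'\ge\ov{F_N},\qquad\text{where $N$ is geometric with }\E N=\frac{\theta p'}{1-p'}=\frac{I(0)}{a'}.
\end{equation}
For $c'=c$, (4) and Lemma~\ref{lem:basic}(a) give $\ov{F_N}\sim_E\E[N]\ov F$. By Lemma~\ref{lem:basic}(c),(d), for each $t>0$,
\[
t\,\P(\xi_1>x-t)\le I(x-2t)-I(x-t)=o(I(x))\qquad\text{as }x\to\infty\text{ in }E.
\]
By \eqref{eq:rates}, $I_{c'}\sim_EI$ for every $c'$. Hence (4), \eqref{eq:thin} and Lemma~\ref{lem:basic}(a) give $\ov{F_N}\sim_E\E[N]\ov F$ for every $N$ occurring in \eqref{eq:thin}. Their means are unbounded, because $a'$ can be arbitrarily small. Theorem~\ref{thm:char} gives $F\in\kS(E)$, and (1) follows from Lemma~\ref{lem:norm}.\qed

\subsection{Proof of Theorem \ref{thm:finite}}

Let $F\in\kK$ be the distribution of $\xi_1^+$, and take $H$, $E$, $\lambda$ and $\rho$ from Section~\ref{ssn:star}. The tail $\ov F$ may drop sharply just to the right of a point of $E$, so we will move these points to the left. Below, $C$ denotes constants that depend only on $a$. Fix $\theta\in(0,1/4]$ with $\eps:=\theta^2\le a/2$.

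\emph{Step 1: Comparison with a regular walk.} For large $K$, the majorant $H^{(K)}$ provides i.i.d.\ pairs $(\xi_k,\xi_k')$ such that $\xi_k\le\xi_k'$, $\E\xi_k'<-a+\eps$, and $\xi_k'$ eventually has tail $\ov H$. Let $\zeta'_n$ and $\Psi_n'$ refer to the $\xi_k'$. By the strong law of large numbers, there is $t>0$ such that all the events
\[
A_k:=\{|\zeta_j+ja|\le t+j\eps\text{ and }|\zeta_j'+ja|\le t+j\eps\text{ for all }j\le k\}
\]
have probability at least $1-\eps$. In particular, $\P(M\le t)\ge1-\eps$. For $P\in\{F,H\}$, put
\[
u_k^\pm:=u\pm2t+k(a\pm\eps),\qquad
\sigma_P^\pm:=\sum_{k=0}^{n-1}\ov P(u_k^\pm),\qquad
\Sigma_P:=\frac1a\int_u^{u+na}\ov P(y)\dd y.
\]
Let $u$ be large. For $0\le k<n$, the events $A_k\cap\{\xi_{k+1}>u_k^+\}$ are disjoint and imply $\zeta_{k+1}>u$. The events
\[
A_k\cap\{\xi'_{k+1}>u_k^+,\ \xi_{k+1}\le u_k^-\}\cap\Bigl\{\sup_{j\ge k+1}(\zeta_j-\zeta_{k+1})\le t\Bigr\}
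\]
are also disjoint, and they imply $\zeta'_{k+1}>u\ge M$. Since $\zeta_j\le\zeta_j'$ for all $j$, we conclude that
\begin{equation}\label{eq:sandwich}
(1-\eps)\sigma_F^+\le\Psi_n(u)\le\Psi_n'(u)-(1-\eps)^2(\sigma_H^+-\sigma_F^-).
\end{equation}

\emph{Step 2: Sums and integrals.} Put $d:=2t+a$. Suppose that $\ov P(u-w)\le(1+\delta)\ov P(u+w)$, where $0<\delta\le1$ and $w\ge d+d/\delta$. We claim that, for all $n$,
\begin{equation}\label{eq:riemann}
\sigma_P^+\ge\bigl(1-C(\eps+\delta)\bigr)\Sigma_P,\qquad
\sigma_P^-\le\bigl(1+C(\eps+\delta)\bigr)\Sigma_P.
\end{equation}
Indeed, by monotonicity,
\[
\sigma_P^+\ge\frac1{a+\eps}\int_{u+d}^{u+d+na}\ov P(y)\dd y,\qquad
\sigma_P^-\le\frac1{a-\eps}\int_{u-d}^{u-d+na}\ov P(y)\dd y.
\]
Both integrals differ from $a\Sigma_P$ by at most $2\delta a\Sigma_P$. If $na\le w-d$, this holds because all arguments lie in $[u-w,u+w]$. Otherwise the difference is at most $d\,\ov P(u-w)\le2d\,\ov P(u+w)$, while $a\Sigma_P\ge(w-d)\ov P(u+w)$. This proves \eqref{eq:riemann}.

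Since $H\in\kL$, we can apply \eqref{eq:riemann} to $H$ with $\delta=\eps$ when $u$ is large. Also, \eqref{eq:kor} holds for the walk $\zeta'$ and gives $\Psi_n'(u)\le(1+C\eps)\Sigma_H$. So, for all large $u$ and all $n$, \eqref{eq:sandwich} implies
\begin{equation}\label{eq:sandwich2}
(1-\theta^2)\sigma_F^+\le\Psi_n(u)\le\sigma_F^-+C\theta^2\Sigma_H.
\end{equation}

\emph{Step 3: Moving to the left.} Let $x\in E$ be large, and put $w:=\theta/\lambda(x)$ and $u:=x-w$. As $x\to\infty$, we have $w\to\infty$ and $w/x=\theta/\rho(x)\to0$. Since $e^{2\theta}<1+3\theta$, \eqref{eq:left} gives
\[
\ov F(u-w)\le\ov H(x-2w)\le(1+3\theta)\ov F(x)=(1+3\theta)\ov F(u+w).
\]
Thus \eqref{eq:riemann} applies to $F$ with $\delta=3\theta$. Moreover, $\ov H\le2\ov F$ on $[u,x]$, and $\ov H(x)/\lambda(x)\le\theta^{-1}\int_u^x\ov F(y)\dd y$. Using \eqref{eq:integral} when $u+na>x$, we obtain $\Sigma_H\le(2+1/\theta)\Sigma_F$ for all $n$. Therefore \eqref{eq:sandwich2} yields
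\begin{equation}\label{eq:final}
\sup_{n\ge1}\Bigl|\frac{\Psi_n(u)}{\Sigma_F}-1\Bigr|\le C\theta
\qquad\text{for }u=x-\frac\theta{\lambda(x)}\text{ and all large }x\in E.
\end{equation}

\emph{Step 4: The set $E'$.} For $j\ge j_0$, with $j_0$ large, choose strictly increasing $x_j\to\infty$, with $x_j\ge x_0$, such that \eqref{eq:final} holds for $\theta=1/j$ and all $x\in E$ with $x\ge x_j$. Put
\[
\varphi(x):=x-\frac1{j\lambda(x)}\quad\text{on }[x_j,x_{j+1}),\qquad E':=\varphi\bigl(E\cap[x_{j_0},\infty)\bigr).
\]
Then $x/2\le\varphi(x)\le x$, and \eqref{eq:kor} holds along $E'$. By \eqref{eq:loglambda} and $\rho\ge2$, we have $(1/\lambda)'\le3/(2\rho)\le3/4$ almost everywhere. So $\varphi$ is strictly increasing and Lipschitz on each piece, and its jumps are upward. A change of variables gives
\[
\ell_T(E')\ge\int_{E\cap[x_{j_0},T]}\frac{\varphi'(x)}{\varphi(x)}\dd x
\ge\int_{E\cap[x_{j_0},T]}\Bigl(1-\frac3{2\rho(x)}\Bigr)\frac{\mathrm dx}x.
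\]
Since $\rho\to\infty$ and $E$ is ample for $F$, so is $E'$.\qed

\end{document}
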